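\documentclass[nofootinbib,onecolumn,amsmath,amssymb,aps,prd]{revtex4-2}

\newcommand{\K}{\mathbf K}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathbf m}
\newcommand{\z}{\hat{\mathbf z}}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ee}{\boldsymbol\epsilon}
\newcommand{\tht}{\boldsymbol\theta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Coating thermal noise for arbitrary beams on finite, layered and anisotropic mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coating thermal noise limits gravitational-wave detectors. The standard integral for its dependence on beam shape assumes an infinitely thin coating on an isotropic, half-infinite mirror. We derive a formula that needs none of these assumptions. For any beam, any stack of anisotropic layers and any mirror with a flat face, the quasistatic noise is an explicit Fourier integral plus a smooth finite-size term. We give the first thickness correction in closed form, and we prove that the leading finite-size correction is a constant, the same for every beam shape. For coating thickness $d$, beam radius $w$ and mirror radius $R$, these corrections reduce the relative error from $O(d/w+w^2/R^2)$ to $O(d^2/w^2+w^4/R^4)$, uniformly in the number of layers. The formula accounts for deviations of several percent found in published simulations.
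\end{abstract}
\maketitle

\section{Introduction}

Brownian noise in the mirror coatings limits present gravitational-wave detectors near 100 Hz. Its dependence on the intensity profile $P(\x)$ is needed both to compare candidate beams and to scale tabletop measurements up to a detector. The standard tool is the law of O'Shaughnessy \cite{OS} and Lovelace \cite{Lovelace}, which Vyatchanin also found (see \cite{Lovelace}):
\begin{equation}
S\propto d\int d^2K\,|\tilde P(\K)|^2 ,\qquad
\tilde P(\K)=\int d^2x\,P(\x)e^{-i\K\cdot\x}.
\label{old}
\end{equation}

Later analytic work added multilayers, separate bulk and shear losses and light penetration \cite{Hong}, cubic layers \cite{Fejer}, isotropic cylinders with axisymmetric beams \cite{SY,Vinet}, and high frequencies \cite{Grass}. These treatments keep the thin-coating approximation. Finite thickness was treated in \cite{Nakagawa,OS}, but only for a coating with the elastic constants of its substrate. Other cases have been handled numerically, one beam and one mirror at a time, and the corrections are substantial. A direct measurement of the advanced LIGO coating needed a finite-element thickness factor of 1.33 \cite{Gras}. Simulations of an AlGaAs mirror gave an amplitude 7.6\% below the thin-coating formula, or 4.7\% below it with the crystal anisotropy included \cite{LDK,Vu}.

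Here we replace Eq.~(\ref{old}) by a law for general layering, anisotropy and mirror shape. Under the assumptions stated in Secs.~\ref{sec:scaling} and \ref{sec:finite}, the spectrum is $S=2k_BTW/(\pi f)$ with
\begin{equation}
W=\int\frac{d^2K}{(2\pi)^2}\,G(\K)\,|\tilde P(\K)|^2
+\int d^2y\,d^2y'\,P(\y)\,h(\y,\y')\,P(\y') .
\label{main}
\end{equation}
The kernel $G$ depends only on the coating and the substrate material, and is given exactly by Eqs.~(\ref{ode}) and (\ref{Gdef}). The shape of the mirror enters only through $h$. Write $\K=K\m$ with $|\m|=1$, and let $\mu$ and $\phi$ be the scales of the stiffness and the loss. We prove, for all $K$, all orders $J\ge0$ and all multi-indices $\gamma$, that
\begin{align}
\Big|G(\K)-\sum_{j<J}K^jG_j(\m)\Big|&\lesssim\frac{\phi d}{\mu}\,(Kd)^J ,
\label{boundG}\\
|\partial^\gamma h(\y,\y')|&\lesssim\frac{\phi d}{\mu}\,R^{-2-|\gamma|} .
\label{boundh}
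\end{align}
The implied constants do not depend on $d$, on the beam, or on the number and arrangement of the layers.

Now let $P\ge0$ have unit integral, centroid $\y_0$ and rms radius $w$. Expand $h$ about $(\y_0,\y_0)$. The linear terms integrate to zero, so with $h_0=h(\y_0,\y_0)$,
\begin{equation}
W=\int\frac{d^2K}{(2\pi)^2}\,(G_0+KG_1)\,|\tilde P|^2+h_0
+O\!\left(\frac{\phi d}{\mu}\Big[d^2\!\int|\nabla P|^2\,d^2x+\frac{w^2}{R^4}\Big]\right).
\label{law}
\end{equation}
The leading term has natural size $\phi d/(\mu w^2)$. Relative to this, the error for a smooth profile is $O(d^2/w^2+w^4/R^4)$. The constant $h_0$ is the same for all beams centered at $\y_0$, so one calculation with one beam fixes it. Equations (\ref{G0}) and (\ref{G1}) give $G_0$ and $G_1$ in closed form for amorphous or (001) cubic layers on any crystal substrate.

The elastic tools are classical: Stroh's equations \cite{Stroh,Ting}, transfer matrices \cite{Thomson}, and Burmister's solution for one isotropic layer \cite{Burmister}. For isotropic substrates $G_0$ reproduces known thin-coating results \cite{Harry,Hong,Fejer}. To our knowledge, the uniform bound (\ref{boundG}), the general coefficient $G_1$ and the finite-mirror result (\ref{boundh}) are new.

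\section{Scaling argument}
\label{sec:scaling}

We start with a mirror that fills $z>0$, coated in $0<z<d$. Its stiffness at frequency $f$ is a complex tensor $C(z)=C'+iC''$ with the usual symmetries. As forms on symmetric strains, we assume only
\begin{equation}
C'\ge\mu,\qquad \|C\|\le\kappa\mu,\qquad 0\le C''\le\phi\mu .
\label{class}
\end{equation}
Outside the coating, $C=C_s$ is real and constant. The beam, with real $P\in L^1\cap L^2$, measures
\begin{equation}
\xi[u]=\int d^2x\,P(\x)\Big[u_z(\x,0)+\int_0^d(1-p)\,\partial_zu_z\,dz\Big],
\label{readout}
\end{equation}
where $u$ is the displacement. The real weight $p(z)$, with $|p|\le\kappa$, describes light penetration and the associated photoelastic effect, as in \cite{Hong}. Reflection at the surface corresponds to $p=1$. We always set $p=1$ for $z>d$.

By Levin's form of the fluctuation-dissipation theorem \cite{Levin}, in the quasistatic limit
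\begin{equation}
W=\int\overline{e(u)}:C'':e(u),\qquad\text{where}\quad
\int e(\bar\varphi):C:e(u)=\xi[\bar\varphi]\quad\text{for all }\varphi .
\label{levin}
\end{equation}
Here $e(u)$ is the strain, and we write $\tau=C:e(u)$ for the stress. In this section, constants in $\lesssim$ depend only on $\kappa$ and on the order of the derivative or expansion.

Reference \cite{OS} argued from translation invariance and the absence of a transverse scale. A coating of finite thickness does have a scale. However, rescaling maps the class (\ref{class}) to itself, so an estimate for the whole class at $K=1$ holds at every $K$.

\subsection{Uniform bounds}

Put $\tilde u=\tilde P(\K)U(\K,z)$ and $e_{\K}(U)=\operatorname{sym}(iU\otimes\K+U'\otimes\z)$, with $U'=\partial_zU$. Equation (\ref{levin}) becomes
\begin{equation}
\mathfrak a(U,V)\equiv\int_0^\infty e_{-\K}(\bar V):C:e_{\K}(U)\,dz
=\bar V_z(0)+\int_0^d(1-p)\bar V_z'\,dz
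\label{weak}
\end{equation}
for all $V\in H^1(0,\infty)$. Fix a real wave vector and choose units in which its length and $\mu$ equal one. Korn's inequality for the half-space gives $\re\mathfrak a(U,U)\gtrsim\|U\|_{H^1}^2$. This persists for complex $\K$ within a small distance $\delta(\kappa)$ of the real vector. By the Lax--Milgram theorem, $U$ exists there, is unique, and is holomorphic in $\K$.

To get pointwise bounds we use an exponential weight \cite{CT}, $\omega=e^{-\delta|z-z_0|}$. Since $|\omega'|\le\delta\omega$,
\[
\mathfrak a(U,\omega^2U)=\mathfrak a(\omega U,\omega U)+O(\delta)\|\omega U\|_{H^1}^2 .
\]
For small $\delta$, the choice $V=\omega^2U$ in Eq.~(\ref{weak}) therefore gives
\begin{equation}
\|\omega U\|_{H^1}\lesssim\omega(0)+\|\omega\|_{L^2(0,d)}\lesssim e^{-\delta(z_0-d)_+}.
\label{weighted}
\end{equation}
Let $\tau$ now denote the stress of this mode and $\mathbf t=\tau\z$ its traction. Equation (\ref{weak}) says that $\mathbf t-(1-p)\z$ has derivative $-i\tau\K$. Thus Eq.~(\ref{weighted}) bounds both this vector and $U$ in $H^1(z_0,z_0+1)$, and hence pointwise. Hooke's law expresses $U'$ through $\mathbf t$ and $U$, so $U'$ is bounded too. Applying Cauchy's estimates and restoring units,
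\begin{equation}
K|\partial_{\K}^\gamma U|+|\partial_{\K}^\gamma U'|
\lesssim\mu^{-1}K^{-|\gamma|}e^{-\delta K(z-d)_+}.
\label{symbol}
\end{equation}

Let $U^0$ be the solution for the bare substrate, with $C=C_s$ and $p=1$ everywhere. The difference $U-U^0$ solves Eq.~(\ref{weak}) with right side
\[
\int_0^d\big[(1-p)\bar V_z'-e_{-\K}(\bar V):(C-C_s):e_{\K}(U^0)\big]dz .
\]
The same argument applies to it without the term $\omega(0)$. For $z_0>d$ we have $\|\omega\|_{L^2(0,d)}\le\sqrt d\,e^{-\delta(z_0-d)}$. Hence, for $z>d$, the difference obeys Eq.~(\ref{symbol}) with an extra factor $(Kd)^{1/2}$.

We also need these bounds in position space. Let $u_{\y}$ and $u^0_{\y}$ be the coated and bare responses to a point beam at $\y$, and put $\varrho=|\x-\y|+(z-d)_+$. Split the inverse Fourier transform smoothly into shells $K\sim2^j$. After integration by parts, a shell contributes $O\big(\mu^{-1}2^j(1+2^j\varrho)^{-M}\big)$ to $u_{\y}$, for any $M$. Each derivative in $\y$, and the gradient, adds a factor $2^j$. Summing over $j$,
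\begin{equation}
|\partial_{\y}^\gamma u_{\y}|+\varrho\,|\partial_{\y}^\gamma\nabla u_{\y}|
\lesssim\mu^{-1}\varrho^{-1-|\gamma|}\qquad(\varrho>0).
\label{far}
\end{equation}
For $z>d$, the difference $u_{\y}-u^0_{\y}$ obeys Eq.~(\ref{far}) with an extra factor $(d/\varrho)^{1/2}$.

\subsection{The kernel and its expansion}

Following Stroh \cite{Stroh,Ting}, set $\mathbf A=iKU$ and $\psi=(\mathbf A,\mathbf t)$, and define
\[
\mathsf Q_{ik}=C_{ijkl}m_jm_l,\qquad \mathsf R_{ik}=C_{ijk3}m_j,\qquad \mathsf T_{ik}=C_{i3k3}.
\]
Hooke's law reads $\mathbf t=\mathsf R^T\mathbf A+\mathsf TU'$ and $\tau\m=\mathsf Q\mathbf A+\mathsf RU'$. Together with equilibrium, it gives
\begin{equation}
\frac{d}{dz}\begin{pmatrix}\mathbf A\\ \mathbf t+p\z\end{pmatrix}=iK\mathsf N\psi,
\qquad
\mathsf N=\begin{pmatrix}-\mathsf T^{-1}\mathsf R^T&\mathsf T^{-1}\\
\mathsf R\mathsf T^{-1}\mathsf R^T-\mathsf Q&-\mathsf R\mathsf T^{-1}\end{pmatrix}.
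\label{ode}
\end{equation}
The boundary conditions are $\mathbf t+p\z=0$ at $z=0$, and $\mathbf A=\Gamma\mathbf t$ on the substrate side of $z=d$. The matrix $\Gamma(\m)$ describes the decaying solutions in the substrate. Its graph is the invariant subspace of the substrate's $\mathsf N$ whose eigenvalues have positive imaginary part. Physically, $i\Gamma/K$ is the surface compliance of the bare substrate. By the energy identity $i\Gamma$ is Hermitian, and by coercivity $|\Gamma|\lesssim1/\mu$.

The strain is $\mathcal E\psi=\operatorname{sym}[\mathbf A\otimes\m+\mathsf T^{-1}(\mathbf t-\mathsf R^T\mathbf A)\otimes\z]$. Parseval's theorem turns Eq.~(\ref{levin}) into the first term of Eq.~(\ref{main}), with
\begin{equation}
G(\K)=\int_0^d\overline{\mathcal E\psi}:C'':\mathcal E\psi\,dz=-\im\chi,
\qquad \chi=U_z(d)-\int_0^dp\,U_z'\,dz .
\label{Gdef}
\end{equation}
The second form follows from Eq.~(\ref{weak}) with $V=U$.

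For $p=1$ and homogeneous layers of thicknesses $d_1,\dots,d_L$, counted from the surface, let $\mathsf M=e^{iKd_L\mathsf N_L}\cdots e^{iKd_1\mathsf N_1}$. In terms of its $3\times3$ blocks,
\begin{equation}
G(\K)=K^{-1}\re\big[(\mathsf M_{11}-\Gamma\mathsf M_{21})^{-1}(\mathsf M_{12}-\Gamma\mathsf M_{22})\big]_{33}.
\label{transfer}
\end{equation}
The inverse exists because Eq.~(\ref{weak}) has no nonzero unforced solution.

For the general coating, integrating Eq.~(\ref{ode}) gives $\psi=\psi_0+K\mathcal V\psi$ on $(0,d)$, where $\psi_0=-(\Gamma\z,\,p\z)$ and
\begin{equation}
(\mathcal V\psi)_t(z)=i\int_0^z(\mathsf N\psi)_t\,dz',\qquad
(\mathcal V\psi)_A(z)=\Gamma(\mathcal V\psi)_t(d)-i\int_z^d(\mathsf N\psi)_A\,dz' .
\end{equation}
Iteration yields the exact identity $\psi=\sum_{j<J}K^j\mathcal V^j\psi_0+K^J\mathcal V^J\psi$. With $\mu=1$, the operator $\mathcal V$ has norm $\lesssim d$ on bounded functions, and $|\psi|\lesssim1$ by Eq.~(\ref{symbol}). Substitution in Eq.~(\ref{Gdef}) proves Eq.~(\ref{boundG}) for $Kd\le1$, with
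\begin{equation}
G_j(\m)=\sum_{k+l=j}\int_0^d\overline{\mathcal E\mathcal V^k\psi_0}:C'':\mathcal E\mathcal V^l\psi_0\,dz .
\label{Gj}
\end{equation}
For $Kd>1$, Eq.~(\ref{boundG}) follows directly from $G\lesssim\phi d$ and $|G_j|\lesssim\phi d^{j+1}$.

\section{Finite mirrors}
\label{sec:finite}

Let the mirror be a bounded, connected Lipschitz domain $\Omega$, so that edges, bevels and flats are allowed. We make the following assumptions.
\begin{itemize}
\item The face is flat: $\Omega$ meets $\{|\x|<R,\ |z|<H\}$ in the cylinder $\mathcal C=\{|\x|<R,\ 0<z<H\}$, and $d\le H/2$.
\item In $\mathcal C$, the stiffness is that of Sec.~\ref{sec:scaling} and the density depends only on $z$.
\item Elsewhere the coating is arbitrary, provided it obeys Eq.~(\ref{class}) and lies within distance $d$ of the surface. Densities differ by at most a factor $\kappa$.
\item The beam is confined to an aperture $|\x|\le a$ with $a<R$. It need not be small compared with the mirror.
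\item The mirror is either free, or clamped on an open part of its surface at a fixed distance from $\mathcal C$ and from the coating.
\end{itemize}
For a free mirror, the load in Eq.~(\ref{levin}) is balanced by the inertial body force $\mathbf F$ of the resulting rigid acceleration, and displacements are taken modulo rigid motions. For a clamped mirror $\mathbf F=0$. Constants may now also depend on the shape of the mirror and its support, including $a/R$ and $H/R$. We set $R=\mu=1$.

We use one result on boundary layers, due to Shen \cite[Theorem 1.2 and the following paragraph]{Shen} and based on \cite{DKV}. Let $v$ solve the traction problem for a real, constant, positive stiffness tensor in a bounded Lipschitz domain in $\mathbb R^3$, with body force $\mathbf F_0$ and surface traction $\mathbf g$, and let $v$ be orthogonal to the rigid motions. Then, for $0<d<\operatorname{diam}\Omega$,
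\begin{equation}
\int_{\operatorname{dist}(\cdot,\partial\Omega)<d}|\nabla v|^2
\lesssim d\,\big(\|\mathbf F_0\|_{L^{3/2}(\Omega)}+\|\mathbf g\|_{L^2(\partial\Omega)}\big)^2 .
\label{shen}
\end{equation}

\emph{Subtracting the half-space solution.}
Fix $a<a'<R$. Take a smooth cutoff $\zeta$ that vanishes near the side and the bottom of $\mathcal C$ and outside it, and equals one on $\mathcal C'=\{|\x|<a',\ 0<z<3H/4\}$. Let $u^\infty$ be the half-space solution and write $u=\zeta u^\infty+v$. Testing the half-space equation with $\zeta\varphi$ shows that $v=\int P(\y)v_{\y}\,d^2y$, where
\begin{align}
\int_\Omega e(\bar\varphi):C:e(v_{\y})&=\ell_{\y}(\varphi),\nonumber\\
\ell_{\y}(\varphi)&=\int_\Omega\big[\mathbf F_{\y}\cdot\bar\varphi
+(\bar\varphi\otimes\nabla\zeta):C:e(u_{\y})
-e(\bar\varphi):C:(u_{\y}\otimes\nabla\zeta)\big].
\label{vy}
\end{align}
The inertial force $\mathbf F_{\y}$ of a point beam is bounded and affine in $\y$. On the support of $\nabla\zeta$ we have $\varrho\gtrsim1$, so Eq.~(\ref{far}) bounds $\ell_{\y}$ on $H^1(\Omega)$. For a free mirror, $\int P\ell_{\y}\,d^2y$ vanishes on rigid motions for every $P$, and therefore so does $\ell_{\y}$. Korn's inequality and the Lax--Milgram theorem give $\|v_{\y}\|_{H^1}\lesssim1$.

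Only the right side of Eq.~(\ref{vy}) depends on $\y$. This bound and the next two therefore hold for all $\y$-derivatives of $v_{\y}$ as well.

\emph{Energy of the remainder in the coating.}
Define $\ell^0_{\y}$ and $v^0_{\y}$ by Eq.~(\ref{vy}) with $C_s$ and $u^0_{\y}$ in place of $C$ and $u_{\y}$, keeping $\mathbf F_{\y}$. After an integration by parts, $\ell^0_{\y}$ consists of a bounded body force and a bounded traction. Equation (\ref{shen}) then gives $\int_{\rm coat}|e(v^0_{\y})|^2\lesssim d$. In the clamped case we first multiply $v^0_{\y}$ by a fixed cutoff that vanishes near the clamp and equals one on the coating. The product solves a pure traction problem whose data are bounded in $L^2$, by the $H^1$ bound and the trace theorem, so the conclusion is the same.

The difference of the two remainders satisfies
\[
\int_\Omega e(\bar\varphi):C:e(v_{\y}-v^0_{\y})
=(\ell_{\y}-\ell^0_{\y})(\varphi)-\int_{\rm coat}e(\bar\varphi):(C-C_s):e(v^0_{\y}).
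\]
The last integral is $O(\sqrt d)\|\varphi\|_{H^1}$. So is $(\ell_{\y}-\ell^0_{\y})(\varphi)$: for $z<d$ its coefficients are bounded and occupy a volume $O(d)$, and for $z>d$ they are $O(\sqrt d)$ by the statement after Eq.~(\ref{far}). Coercivity gives $\|e(v_{\y}-v^0_{\y})\|_{L^2}\lesssim\sqrt d$, and hence
\begin{equation}
\int_{\rm coat}|e(v_{\y})|^2\lesssim d .
\label{skin}
\end{equation}

\emph{Smoothness of the remainder under the beam.}
Here we use the usual regularity argument for laminates \cite{CKV}. In $\mathcal C'$, the field $v_{\y}$ has body force $\mathbf F_{\y}$ and no traction on the face. The force is smooth in $\x$, and the stiffness does not depend on $\x$. The local energy estimate, applied repeatedly to difference quotients in $\x$, bounds every $\partial_{\x}^\gamma v_{\y}$ in $H^1$ on a slightly smaller cylinder. Equilibrium then bounds $\partial_z\partial_{\x}^\gamma(\tau\z)$ in $L^2$. By Sobolev's inequality in $z$ and then in $\x$, all $\x$-derivatives of $v_{\y}$ and $\tau\z$ are bounded pointwise. Hooke's law supplies $\partial_zv_{\y}$, so on the smaller cylinder
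\begin{equation}
|\partial_{\x}^\gamma e(v_{\y})|\lesssim1 .
\label{smooth}
\end{equation}

\emph{The dissipation.}
Let $\zeta_1(\x)$ be a smooth cutoff supported in $|\x|<a'$ and equal to one near the aperture. We regard it as a function on the face coating, and set it to zero elsewhere. Let $W_\infty$ be the half-space dissipation, and insert $1=\zeta_1+(1-\zeta_1)$ in both $W$ and $W_\infty$. The singular terms under the beam cancel, leaving
\begin{align}
W-W_\infty={}&2\re\int\zeta_1\,\overline{e(v)}:C'':e(u^\infty)
+\int\zeta_1\,\overline{e(v)}:C'':e(v)\nonumber\\
&+\int_\Omega(1-\zeta_1)\,\overline{e(u)}:C'':e(u)
-\int_{z>0}(1-\zeta_1)\,\overline{e(u^\infty)}:C'':e(u^\infty).
\end{align}
Each term is a quadratic form in $P$. In the last three, $u_{\y}$ appears only where $\varrho\gtrsim1$ and $z<d$. Equations (\ref{far}) and (\ref{skin}) and the Cauchy--Schwarz inequality bound their kernels, and all derivatives of those kernels, by $O(\phi d)$. By Parseval's theorem, the kernel of the first term is
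\[
2\re\int_0^ddz\int\frac{d^2K}{(2\pi)^2}\,
\overline{\widetilde{\zeta_1e(v_{\y'})}}:C'':e_{\K}(U)\,e^{-i\K\cdot\y}.
\]
The first factor decays faster than any power of $K$ by Eq.~(\ref{smooth}), and $e_{\K}(U)$ is bounded by Eq.~(\ref{symbol}). This kernel and its derivatives are therefore $O(\phi d)$ as well. Taking $h$ to be the symmetrized sum of the four kernels and restoring units proves Eqs.~(\ref{main}) and (\ref{boundh}).

Some experiments read out the difference of two beams with equal power and a common centroid \cite{Gras}. Then $P$ has vanishing zeroth and first moments, and we may expand $h$ to second order in each argument. The entire finite-size term is then $O(\phi d\,w^4/\mu R^6)$, where $w$ is the larger rms radius. Its relative size is $(w/R)^6$.

\section{Detailed calculation}
\label{sec:detail}

We now evaluate $G_0$ and $G_1$ for layers symmetric under $z\to-z$, which include amorphous and (001) cubic layers. The substrate is arbitrary. With Greek indices running over $1,2$, define the complex layer constants
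\begin{equation}
c=\frac1{C_{3333}},\qquad r_\nu=c\,C_{\nu\rho33}m_\rho,\qquad
\mathsf E_{\nu\lambda}=C_{\nu\rho\lambda\eta}m_\rho m_\eta-\frac{r_\nu r_\lambda}{c},
\end{equation}
and let $\mathsf g$ be the inverse of the matrix $C_{\nu3\lambda3}$. Write the substrate compliance as
\begin{equation}
i\Gamma=\begin{pmatrix}\mathsf B&i\bb\\-i\bar{\bb}^T&\alpha\end{pmatrix}.
\end{equation}
In the variables $\mathbf A=(-\ee,ib)$ and $\mathbf t=(i\tht,-s)$, Eq.~(\ref{ode}) reads
\begin{equation}
\ee'=K(\mathsf g\tht-b\m),\quad
b'=K(\mathbf r\cdot\ee-cs),\quad
\tht'=K(\mathsf E\ee+\mathbf rs),\quad
(s-p)'=-K\m\cdot\tht .
\label{four}
\end{equation}
At the surface $\tht=0$ and $s=p$. At the interface, with $s_+=1+(s-p)(d)$,
\[
\ee=\bb s_+-\mathsf B\tht,\qquad b=\alpha s_+-\bar{\bb}\cdot\tht .
\]
Introduce
\[
\mathbf q=\mathsf E\bb+p\,\mathbf r,\qquad
\mathbf q^\sharp=\mathsf E\bar{\bb}+p\,\mathbf r,\qquad
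\boldsymbol\Lambda=\int_0^d\mathbf q\,dz,\qquad
\boldsymbol\Lambda^\sharp=\int_0^d\mathbf q^\sharp dz .
\]
At $K=0$ the solution is $\ee=\bb$, $b=\alpha$, $\tht=0$, $s=p$. Integrating Eqs.~(\ref{four}) in turn gives
\begin{align*}
\tht&=K\int_0^z\mathbf q\,dz'+O(K^2),\\
s-p&=-K^2\int_0^z(z-z')\,\m\cdot\mathbf q\,dz'+O(K^3),\\
\ee&=\bb+K\big[\alpha(d-z)\m-\mathsf B\boldsymbol\Lambda\big]+O(K^2).
\end{align*}
Since $U_z=b/K$, the response in Eq.~(\ref{Gdef}) is exactly
\[
\chi=\frac{\alpha s_+}{K}-\int_0^d\mathbf q^\sharp\cdot\ee\,dz
+\int_0^d(cp-\bar{\bb}\cdot\mathbf r)\,s\,dz .
\]
We insert the expansions and use $G=-\im\chi$. The real term $\alpha/K$ drops out, and
\begin{align}
G_0&=\im\int_0^d\big[\bar{\bb}\cdot\mathsf E\bb+2p\,\mathbf r\cdot\re\bb-cp^2\big]dz ,
\label{G0}\\
G_1&=\im\Big[\alpha\int_0^d(d-z)\,\m\cdot(\mathbf q+\mathbf q^\sharp)\,dz
-\boldsymbol\Lambda^\sharp\cdot\mathsf B\boldsymbol\Lambda\Big].
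\label{G1}
\end{align}

\subsection{Amorphous materials}

For an isotropic substrate with shear modulus $\mu_s$ and Poisson ratio $\sigma_s$, the classical half-space solution gives
\[
\alpha=\frac{1-\sigma_s}{\mu_s},\qquad
\bb=\beta\m,\quad\beta=\frac{1-2\sigma_s}{2\mu_s},\qquad
\mathsf B=\alpha\,\m\m^T+\frac{\m_\perp\m_\perp^T}{\mu_s}.
\]
An isotropic layer has $\mathsf E\m=E\m$ and $\mathbf r=r\m$, with
\[
E=\frac{2\mu_c}{1-\sigma_c},\qquad r=\frac{\sigma_c}{1-\sigma_c},\qquad
c=\frac{\beta_c}{1-\sigma_c},\qquad\beta_c=\frac{1-2\sigma_c}{2\mu_c}.
\]
Writing $q=\beta E+pr$ and $\Lambda=\int_0^dq\,dz$, Eq.~(\ref{G1}) becomes
\begin{equation}
G_1=2\alpha\int_0^d\big(d-z-\re\Lambda\big)\,\im q\,dz .
\label{G1iso}
\end{equation}
This coefficient depends on the order of the layers even when $p=1$, whereas $G_0$ then does not. It multiplies $\int d^2K\,K|\tilde P|^2$, the integral that also governs bulk thermoelastic noise \cite{OS,Lovelace}. Existing evaluations of that integral thus give the thickness correction for the beams already proposed.

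For one layer with $p=1$ and a single small loss angle $\phi_c$,
\begin{equation}
G_0=\phi_cd\,(c+\beta^2E),\qquad G_1=-\phi_cd^2\alpha\beta E\,(2q-1),
\label{single}
\end{equation}
with real moduli on the right. The first expression is the result of Harry et al.~\cite{Harry}. The second shows that, at first order in thickness, it overestimates the noise when $q>1/2$ and underestimates it when $q<1/2$. For equal elastic constants, $q=1$ and $G_1/G_0=-d$. This agrees with the exact kernel of \cite{Nakagawa,OS}, whose expansion in $X=Kd$ is
\[
\frac1K\Big[1-e^{-2X}\Big(1+\frac{X+X^2}{1-\sigma}\Big)\Big]
=\frac{1-2\sigma}{1-\sigma}\,d\,(1-X+\dots).
\]

The new term also carries information about the loss that Eq.~(\ref{old}) cannot supply. Under Eq.~(\ref{old}), every beam measures the same combination of the bulk and shear loss angles. Take one layer with $p=1$, and work to first order in the imaginary parts $\lambda''$ and $\mu''$ of its Lam\'e constants. Varying $E$, $r$ and $c$ gives
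\[
G_0/d=e_0:C'':e_0,\qquad \im q=e_1:C'':e_0,
\]
where $e_0=\operatorname{diag}(\beta,0,c-r\beta)$ and $e_1=\operatorname{diag}(1,0,-r)$. The map from $(\lambda'',2\mu'')$ to this pair has determinant
\begin{equation}
c\,[c+(1-r)\beta]\,\frac{\beta-\beta_c}{1-\sigma_c}.
\end{equation}
Also $G_1=-\alpha d^2(2\re q-1)\im q$. For known real moduli, $G_0$ and $G_1$ therefore determine both loss angles, unless $\beta_c=\beta$ or $\re q=1/2$.

\subsection{Comparison with published simulations}

References \cite{LDK,Vu} simulate a layer with $d=6.83\,\mu$m and a single loss angle on a silica cylinder of radius 12.5 mm. They use $p=1$ and $P\propto e^{-|\x|^2/r_0^2}$ with $r_0=177\,\mu$m. The Young's modulus and Poisson ratio are 72 GPa and 0.17 for the substrate, and 100 GPa and 0.32 for their isotropic model of the layer.

For one isotropic layer, Eq.~(\ref{ode}) has Burmister's solution \cite{Burmister},
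\begin{gather*}
\chi=\frac{1-\sigma_c}{\mu_cK}\,
\frac{e^{2X}+4a_1X-a_1a_2e^{-2X}}{e^{2X}-a_1-a_2-4a_1X^2+a_1a_2e^{-2X}},\\
a_1=\frac{\mu_c-\mu_s}{\mu_c+k_c\mu_s},\qquad
a_2=\frac{k_s\mu_c-k_c\mu_s}{k_s\mu_c+\mu_s},\qquad k_{c,s}=3-4\sigma_{c,s}.
\end{gather*}
For small loss $G=-\phi_c\mu_c\,\partial\chi/\partial\mu_c$, and its Taylor series is
\[
G/G_0=1-3.794X+14.45X^2-42.9X^3+116X^4-298X^5+\dots
\]
The linear coefficient agrees with Eq.~(\ref{single}). The average of $X^j$ with weight $|\tilde P|^2$ is $(j/2)!\,(\sqrt2\,d/r_0)^j$. The ratio of the noise to its thin-coating value is thus
\[
1-0.1835+0.0430-0.0093+0.0021-0.0005+\dots\approx0.852 .
\]
This is a deficit of 7.7\% in amplitude, against 7.6\% in the simulation \cite{Vu}. Those papers describe the deficit as a finite-size effect. We see that nearly all of it comes from the coating thickness and would remain on an infinite mirror. This is consistent with Eq.~(\ref{boundh}), since $(r_0/R)^2=2\times10^{-4}$. We have not computed $h_0$ for their cylinder or traced the remaining 0.1 percentage point.

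Their crystalline layer is (001) cubic, with $(c_{11},c_{12},c_{44})=(119.94,\,55.38,\,59.15)$ GPa. Let $\vartheta$ be the angle between $\m$ and a cube axis, and put $\Delta=2c_{44}+c_{12}-c_{11}$. Then $c=1/c_{11}$, $\mathbf r=(c_{12}/c_{11})\m$, and
\begin{equation}
\mathsf E\m=\Big[c_{11}-\frac{c_{12}^2}{c_{11}}+\frac\Delta4(1-\cos4\vartheta)\Big]\m
+\frac\Delta4\sin4\vartheta\;\m_\perp .
\end{equation}
By Eq.~(\ref{G0}), $G_0$ contains the term $-\frac14\beta^2d\,\im\Delta\,\cos4\vartheta$. For beams without axial symmetry, Eq.~(\ref{old}) can therefore fail even in the thin limit.

For the Gaussian beam we average Eqs.~(\ref{G0}) and (\ref{G1}) over $\vartheta$. The averaged $G_0$ is 1.047 times that of the isotropic model, and the ratio of the averages is $G_1/G_0=-3.422\,d$. To first order in thickness, the ratio of crystalline to isotropic noise power is
\[
1.047\,[1+(3.794-3.422)\times0.0484]=1.066 .
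\]
The amplitude ratio is 1.032. The simulations give $(1-0.0467)/(1-0.0762)=1.032$ \cite{Vu}, while the thin limit gives 1.023.

\section{Conclusions}

Equation (\ref{main}) extends the beam-shape law of \cite{OS,Lovelace} to thick, layered and anisotropic coatings on finite mirrors, with proved error bounds. Anisotropy makes the Fourier weight depend on direction. Thickness adds higher powers of $K$, the first of which is given by Eq.~(\ref{G1}). Finite size adds, at leading order, a constant that cancels in the difference between the noise of two beams with the same centroid.

The thickness correction is negligible for detector-sized beams, but it matters for the small-spot measurements from which detector noise is inferred. We have not evaluated the constants in the error bounds, and $h_0$ must still be computed once for each mirror and beam position. For beams that nearly fill the mirror, Eq.~(\ref{main}) remains exact but more Taylor coefficients of $h$ are needed. Curved faces, frequencies near the mirror's resonances and thermo-optic noise lie outside this analysis.

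\end{document}
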